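\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\KK{{\mathbb K}}
\def\FF{{\mathbb F}}
\def\Tor{{\mathrm{Tor}}}
\def\tA{{\tilde{A}}}

\begin{document}

\title[No degree bound for Koszulity $\ldots$]
{No degree bound for Koszulity of algebras having the Hilbert series
of a polynomial ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove that the Koszul property cannot be tested in bounded
degree even when the Hilbert series of a quadratic algebra and of its dual are
both prescribed. For every $n\geq 5$ we give a one-parameter family of algebras
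with Hilbert series $(1-u)^{-n}$, whose duals have Hilbert series $(1+u)^n$,
where Koszulity fails for infinitely many values of the parameter and in
arbitrarily high degree. In particular, the Koszul locus is not constructible.
The family belongs to a larger class for which we compute all graded Betti
numbers in terms of the zeros of a linear recurrence. Finally, we deduce that
deciding Koszulity for algebras with these two Hilbert series is at least as
hard as the Skolem problem for simple recurrences. The dual algebras are not
Frobenius, and we leave the question open under this further assumption.
\end{abstract}

\maketitle


\section{Introduction}

A graded algebra is Koszul when the minimal free resolution of its base field is
linear \cite{Pr}. This amounts to one condition for each internal degree, and hence
the Koszul members of a family of quadratic algebras form a countable intersection
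of open sets \cite{PP}. Both for classifying algebras and for computing with them,
one would like to know when finitely many of these conditions are enough. In general
they are not. This follows from the families of Fr\"oberg, Gulliksen and L\"ofwall
\cite{FGL} and from the work of Anick \cite{An}. Roos \cite{Ro1} found commutative
non-Koszul algebras with a fixed Hilbert series whose resolution is linear for
arbitrarily many steps, and McCullough and Seceleanu \cite{MS} obtained Gorenstein
ones by idealization. The algebras of \cite{FGL,Ro1} vanish in degree three. For
such an algebra $B$, Koszulity is equivalent to the identity
$H_B(u)H_{B^!}(-u) = 1$ between the Hilbert series of $B$ and of its quadratic
dual \cite[Chapter 2]{PP}. In other words, the failure is detected there by
counting dimensions. On the other hand, Positselski \cite{Po} and Roos \cite{Ro2}
showed that this identity does not imply Koszulity in general, and Piontkovski
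\cite{Pi} found a Koszul and a non-Koszul algebra sharing both series.

These two groups of examples leave a natural possibility open. Once {\em both}
Hilbert series are known, it might suffice to check linearity up to a degree
depending only on them. The most relevant case is the one of noncommutative
projective geometry, where the series are those of a polynomial ring and of an
exterior algebra. It includes the Koszul Artin-Schelter regular algebras met in
the classification programs, as well as non-regular ones like those in \cite{RS}.
The existence of such a degree bound, with the additional assumption that the
dual algebra is Frobenius, is asked in \cite[Section 14, Problem (4)]{Cl}.
In the present paper we show that the two Hilbert series alone give no bound,
already for the series of a polynomial ring in five variables.

\begin{theorem}
\label{main}
Let $\KK$ be an infinite field and let $n\geq 5$, $m\geq 1$. There is a quadratic
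$\KK$-algebra $A$ on $n$ generators such that
\[
H_A(u) = (1-u)^{-n}\,,\qquad H_{A^!}(u) = (1+u)^n,
\]
and $\Tor^A_i(\KK,\KK)_j = 0$ whenever $i\neq j$ and $j < m+4$, but
$\Tor^A_3(\KK,\KK)_{m+4}\neq 0$.
\end{theorem}

To the best of our knowledge, no earlier family exhibits late failure of Koszulity
with both series fixed. We stress that our duals are not Frobenius. Thus we do not
settle the problem of \cite{Cl} as it is stated there. We prove that its Frobenius
assumption cannot be dropped when $n\geq 5$.

The starting point of the construction is not new. A point module changes its
coordinates from one degree to the next, so that a linear form may vanish on it
at a single prescribed place. Mechanisms of this kind are behind \cite{FGL,An},
and behind the modules with sporadic homology of Jorgensen and \c{S}ega \cite{JS}.
Usually such a vanishing creates a syzygy together with a new element of the
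algebra, and the Hilbert series jumps. We avoid this by means of a normal element
which acts as zero on the point module and twists the linear form. Only the twisted
form is made to vanish. This creates two syzygies in consecutive homological degrees
and no new element. Some further relations, which do not interfere with these
syzygies, bring the growth down to that of a polynomial ring.

Section 2 fixes the notation and collects the standard facts that we use.
In Section 3 we introduce four cyclic modules over a quantum affine space, and
in Section 4 we compute the homology of their tensor products. These modules are
assembled into a quadratic algebra in Section 5, where we find its Hilbert series.
Section 6 contains the central result, Theorem \ref{betti}, which gives all graded
Betti numbers of the algebra. An explicit family on five generators is described in
Section 7. In Section 8 we prove Theorem \ref{main} and we draw the consequences for
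the Koszul locus and for algorithms. Finally, Section 9 lists the questions that
remain open.


\section{Graded Betti numbers}

Let $\KK$ be any field. All algebras in this paper are connected graded
$\KK$-algebras which are finitely generated in degree one. Modules are graded,
bounded below and have finite-dimensional components. The symbol $\otimes$
without subscript refers to $\KK$. We write $H_V(u) = \sum_j (\dim_\KK V_j) u^j$
and $V[-\delta]_j = V_{j-\delta}$.

\begin{definition}
Let $U$ be a right module and $V$ a left module over an algebra $B$. We put
\[
P^B_{U,V} = \sum_{i,j} \dim_\KK \Tor^B_i(U,V)_j\, v^i u^j.
\]
The coefficients $b_{ij}(B)$ of $P^B_{\KK,\KK}$ are the {\em graded Betti numbers
of $B$}. We say that $B$ is {\em Koszul up to degree $m$} if $b_{ij}(B) = 0$ for
$i\neq j$ and $j\leq m$, and that $B$ is {\em Koszul} if this holds for all $m$.
\end{definition}

The global dimension of $B$ is the supremum of the $i$ such that some $b_{ij}(B)$
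is nonzero. If $B$ is quadratic, Koszul or not, then its dual is the diagonal
part of its Yoneda algebra (see \cite{Lo} or \cite[Chapter 1]{PP}) and therefore
\begin{equation}
\label{diag}
H_{B^!}(u) = \sum_i b_{ii}(B) u^i.
\end{equation}

A {\em quantum affine space of dimension $r$} is an algebra $B$ with $r$ generators
such that any two of them commute up to a nonzero scalar, and with no other
relations. It is a domain with a basis of ordered monomials, and its quotient by
any set of generators is again a quantum affine space. One has
$H_B = (1-u)^{-r}$ and $P^B_{\KK,\KK} = (1+vu)^r$, see \cite{Pr,PP}.

\begin{lemma}
\label{normal}
Let $y\in B_1$ be a non-zero-divisor such that $yB = By$, and assume that $y$ acts
injectively on the left $B$-module $V$. Then $P^B_{\KK,V} = P^{B/yB}_{\KK,V/yV}$.
\end{lemma}

\begin{proof}
The right module $B/yB$ is resolved by $B[-1]\to B$, the left multiplication by $y$.
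Since $y$ is injective on $V$, we have $\Tor^B_i(B/yB,V) = 0$ for $i>0$. Hence,
if $F$ is a free resolution of $V$ then $B/yB\otimes_B F$ is a free resolution of
$V/yV$ over $B/yB$. Tensoring either of them with $\KK$ gives the same complex.
\end{proof}

It is convenient to allow complexes in the first argument. Let $W$ be a free
resolution of the left $B$-module $\KK$. For a bounded complex $X$ of right
$B$-modules, we denote by $\Tor^B(X,\KK)$ the homology of the total complex of
$X\otimes_B W$, and by $P^B_{X,\KK}$ its generating series. Quasi-isomorphic
complexes have the same series. If $X$ consists of free modules then
$\Tor^B(X,\KK)$ is the homology of $X\otimes_B\KK$. If $X = Y\otimes U$, where
$Y$ is a complex of graded vector spaces and $U$ is a right module, then
$\Tor^B(X,\KK) = H(Y)\otimes\Tor^B(U,\KK)$ by the K\"unneth formula. Finally,
the long exact sequence in homology gives what follows.

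\begin{lemma}
\label{cone}
Let $0\to X'\to X\to X''\to 0$ be an exact sequence of bounded complexes of right
$B$-modules. If the induced map $\Tor^B(X',\KK)\to\Tor^B(X,\KK)$ is zero then
$P^B_{X'',\KK} = P^B_{X,\KK} + v P^B_{X',\KK}$.
\end{lemma}


\section{Cyclic modules over a quantum affine space}

Fix an integer $d\geq 2$ and scalars $q_i,p_i,c_i\in\KK$ ($1\leq i\leq d$)
such that all $q_i,p_i$ and $c_1$ are nonzero. They define two linear recurrence
sequences
\[
\alpha_j = \sum_i c_i q_i^j\,,\qquad \beta_j = \sum_i c_i p_i q_i^j\qquad (j\geq 0).
\]
{\em From now on we assume that $\alpha_j\neq 0$ for all $j\geq 0$}. No assumption
is made on the second sequence, and we put
\[
Z = \{j\geq 0\mid \beta_j = 0\}\,,\qquad \zeta(u) = \sum_{j\in Z} u^j.
\]
Let $C$ be the quantum affine space of dimension $d+1$ with generators
$x_1,\ldots,x_d,z$ and relations
\begin{equation}
\label{relC}
q_k x_i x_k = q_i x_k x_i\quad (i<k)\,,\qquad x_i z = p_i z x_i.
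\end{equation}
For the linear forms $a = \sum_i c_i x_i$ and $a' = \sum_i c_i p_i x_i$ one has
$a z = z a'$.

\begin{definition}
We define two right $C$-modules and one left $C$-module as
\[
M = C/(aC + zC)\,,\qquad R = C/x_1C\,,\qquad L = C/(Cx_2 + \cdots + Cx_d).
\]
Moreover, we denote by $N$ the left $C$-module with $\KK$-basis $\{e_j\}_{j\geq 0}$,
where $\deg(e_j) = j$, and with action
\[
x_i e_j = q_i^j e_{j+1}\,,\qquad z e_j = 0.
\]
\end{definition}

The action on $N$ respects the relations (\ref{relC}), because both
$q_k x_i x_k$ and $q_i x_k x_i$ send $e_j$ to $(q_iq_k)^{j+1} e_{j+2}$.
Since the generators of $C$ are normal, $L$ and $R$ are quotient algebras of $C$.
Precisely, $L$ is the quantum affine space generated by $x_1,z$ and $R$ is the one
generated by $x_2,\ldots,x_d,z$. In particular, $x_1$ acts injectively on the left
modules $C$, $L$ and $N$.

\begin{proposition}
\label{left}
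One has $P^C_{\KK,L} = (1+vu)^{d-1}$ and $P^C_{\KK,N} = (1+vu)^d$. Moreover,
\[
N\simeq C/\big(Cz + C(x_2-x_1) + \cdots + C(x_d-x_1)\big).
\]
\end{proposition}

\begin{proof}
By applying Lemma \ref{normal} to $L$, first with $x_1$ and then with $z$, we are
reduced to the base field of a quantum affine space of dimension $d-1$.
Since $N/x_1N = \KK$, one application of the lemma to $N$ leads to the base field of
a quantum affine space of dimension $d$. This proves both formulas. The second one
says that $N$ is generated by $e_0$ and that the annihilator of $e_0$ is generated
by $d$ linear forms. The forms $z,x_2-x_1,\ldots,x_d-x_1$ are linearly independent
and kill $e_0$, hence they generate it.
\end{proof}

\begin{proposition}
\label{right}
A minimal free resolution of $M$ is the complex
\begin{equation}
\label{resM}
F:\quad 0\to C[-2]\stackrel{\partial_2}{\longrightarrow} C[-1]^2
\stackrel{\partial_1}{\longrightarrow} C
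\end{equation}
where $\partial_2(h) = (zh,-a'h)$ and $\partial_1(f,g) = af + zg$.
\end{proposition}

\begin{proof}
The identity $az = za'$ gives $\partial_1\partial_2 = 0$, and $\partial_2$ is
injective because $C$ is a domain. Let $af + zg = 0$. The algebra $C/zC$ is a
domain in which $a\neq 0$, and hence $f = zh$ for some $h$. Then $z(a'h + g) = 0$,
that is, $(f,g) = \partial_2(h)$.
\end{proof}

Observe that the Hilbert series of our modules are
\begin{equation}
\label{hilbmod}
H_L = \frac{1}{(1-u)^2}\,,\quad H_M = \frac{1}{(1-u)^{d-1}}\,,\quad
H_N = \frac{1}{1-u}\,,\quad H_R = \frac{1}{(1-u)^d}.
\end{equation}


\section{Tensor products}

There are four ways to pair a right module with a left module among those of
Section 3. Three of them have no higher homology.

\begin{proposition}
\label{three}
We have $R\otimes_C L = \KK[z]$, $R\otimes_C N = \KK$ and $M\otimes_C L = \KK$.
In all three cases $\Tor^C_i$ vanishes for $i>0$.
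\end{proposition}

\begin{proof}
For any left module $V$, the spaces $\Tor^C_i(R,V)$ are the homology of the map
$x_1:V[-1]\to V$. This map is injective for $L$ and $N$, with cokernels $\KK[z]$
and $\KK$. On the module $L$, the forms $a$ and $a'$ act as $c_1x_1$ and
$c_1p_1x_1$. Hence $F\otimes_C L$ is the complex (\ref{resM}) built over the algebra
$L$ from the elements $c_1x_1$ and $z$. Since $c_1\neq 0$, the proof of
Proposition \ref{right} shows that it is a resolution of $L/(x_1L + zL) = \KK$.
\end{proof}

The fourth pairing is the only place where the set $Z$ enters.

\begin{proposition}
\label{fourth}
We have $M\otimes_C N = \KK$ and
\[
P^C_{M,N} = 1 + vu + (v + v^2)\,u^2\,\zeta(u).
\]
\end{proposition}

\begin{proof}
Because $z$ acts as zero on $N$, the complex $F\otimes_C N$ is the direct sum of
\[
N[-1]\stackrel{a}{\longrightarrow} N\qquad\mbox{and}\qquad
N[-2]\stackrel{-a'}{\longrightarrow} N[-1],
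\]
which are placed in homological degrees $1,0$ and $2,1$ respectively. By definition,
\[
a e_j = \alpha_j e_{j+1}\,,\qquad a' e_j = \beta_j e_{j+1}.
\]
Since no $\alpha_j$ vanishes, the first map is injective and its cokernel is
spanned by $e_0$. This contributes the term $1$. The cokernel of the second map
has the basis formed by $e_0$ and by the $e_{j+1}$ with $j\in Z$, which have degrees
$1$ and $j+2$ in $N[-1]$. It contributes $vu + vu^2\zeta$. The kernel has the basis
formed by the $e_j$ with $j\in Z$, which have degree $j+2$ in $N[-2]$. It contributes
$v^2u^2\zeta$.
\end{proof}

Note that if $z$ is central then $\beta_j = \alpha_j$ and $Z$ is empty. It is the
twist by the scalars $p_i$ that allows $\Tor_1$ and $\Tor_2$ to change while the
tensor product stays the same.


\section{The quadratic algebra}

We enlarge now the algebra $C$ by two generators. One of them sees the modules
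$L$ and $M$ on its two sides, and the other one sees $N$ and $R$.

\begin{definition}
\label{defA}
Put $n = d+3$. We denote by $A$ the quadratic algebra with the $n$ generators
$x_1,\ldots,x_d,z,s,t$, whose relations are (\ref{relC}) together with
\begin{gather}
\label{rels}
x_i s = 0\quad (2\leq i\leq d)\,,\qquad s a = 0\,,\qquad s z = 0, \\
\label{relt}
(x_i - x_1) t = 0\quad (2\leq i\leq d)\,,\qquad z t = 0\,,\qquad t x_1 = 0, \\
\label{relst}
s t = 0.
\end{gather}
\end{definition}

The {\em pattern} of a monomial is the word in $s,t$ which is left after deleting
the other letters. All monomials in a defining relation have the same pattern.
Hence $A = \bigoplus_w A_w$ is graded by patterns, and the component of the empty
pattern is $C$. In particular, $A$ is graded by the number of occurrences of $s$
and by that of $t$.

\begin{theorem}
\label{hilb}
We have $A_w = 0$ unless $w = t^i s^k$. For $i,k\geq 1$ there are isomorphisms of
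graded $C$-bimodules
\begin{gather*}
A_{s^k}\simeq (L\otimes M)[-k]\,,\qquad A_{t^i}\simeq (N\otimes R)[-i], \\
A_{t^is^k}\simeq (N\otimes\KK[z]\otimes M)[-i-k].
\end{gather*}
In particular, $H_A = (1-u)^{-n}$.
\end{theorem}

\begin{proof}
Let $\tA$ be the algebra which is defined by omitting the relation (\ref{relst}).
The relations (\ref{rels}) and (\ref{relt}) are linear in $s,t$. By the definition
of $L,M,R$ and by Proposition \ref{left}, it follows that $\tA$ is the tensor
algebra over $C$ of the bimodule
\[
(L\otimes M)[-1]\oplus (N\otimes R)[-1],
\]
whose summands are generated by $s$ and $t$. Therefore, for a pattern
$w = w_1\cdots w_r$ with $r\geq 1$, one has
\begin{equation}
\label{comp}
\tA_w\simeq \big(V\otimes J_{w_1w_2}\otimes\cdots\otimes J_{w_{r-1}w_r}\otimes U\big)[-r].
\end{equation}
Here $V$ is $L$ or $N$ according as $w_1$ is $s$ or $t$, the module $U$ is $M$ or
$R$ according as $w_r$ is $s$ or $t$, and
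\[
J_{ss} = M\otimes_C L\,,\quad J_{tt} = R\otimes_C N\,,\quad
J_{ts} = R\otimes_C L\,,\quad J_{st} = M\otimes_C N.
\]
By Propositions \ref{three} and \ref{fourth}, we have $J_{ts} = \KK[z]$ and the
other three spaces are equal to $\KK$. From $J_{st} = \KK$ we obtain that
$\tA_{st} = C\,st\,C$. Hence the ideal generated by $st$ is the sum of all $\tA_w$
such that $w$ contains $st$ as a factor. The remaining patterns are the words
$t^is^k$, and (\ref{comp}) gives the stated isomorphisms.

By (\ref{hilbmod}), each of the spaces $L\otimes M$, $N\otimes R$ and
$N\otimes\KK[z]\otimes M$ has the Hilbert series $H_C = (1-u)^{-d-1}$. We conclude
that $H_A = \sum_{i,k\geq 0} u^{i+k} H_C = (1-u)^{-d-3}$.
\end{proof}

Consider the right ideals $S = sA$ and $T = tA$, and let $I$ be the two-sided ideal
generated by $s,t$, so that $A/I = C$. Since $M$ and $R$ are cyclic, $S$ and $T$
consist of the tensors in (\ref{comp}) whose first factor is the generator of $L$
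and of $N$ respectively. Multiplication induces therefore isomorphisms of
$(C,A)$-bimodules
\begin{equation}
\label{ideal}
L\otimes S\simeq CsA\,,\qquad N\otimes T\simeq CtA\,,\qquad I = CsA\oplus CtA.
\end{equation}
The patterns occurring in $CsA$ are the $s^k$ with $k\geq 1$, and those in $CtA$
are the $t^is^k$ with $i\geq 1$, $k\geq 0$. Thus $H_LH_S = uH_C/(1-u)$ and
$H_NH_T = uH_A$, that is,
\begin{equation}
\label{hilbST}
H_S = u(1-u)H_C\,,\qquad H_T = u(1-u)H_A.
\end{equation}


\section{The resolution of the base field}

We compute the Betti numbers of $A$ in three steps, by resolving the right modules
$T$, $S$ and $\KK$ in this order.

\begin{proposition}
\label{resT}
One has $P^A_{T,\KK} = u(1+vu)$.
\end{proposition}

\begin{proof}
By (\ref{ideal}), the left $C$-module $A$ is a direct sum of shifted copies of
$C$, $L$ and $N$. Hence left multiplication by $x_1$ is injective on $A$, and
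$A/x_1A$ has Hilbert series $(1-u)H_A$. Since $tx_1 = 0$, left multiplication by
$t$ induces a surjection $(A/x_1A)[-1]\to T$, which is bijective by (\ref{hilbST}).
We obtain the minimal resolution $0\to A[-2]\to A[-1]\to T\to 0$.
\end{proof}

\begin{proposition}
\label{resS}
One has $P^A_{S,\KK} = u(1+vu)^2 + vu^2(1+vu)\,P^C_{M,N}$.
\end{proposition}

\begin{proof}
The resolution $F$ of Proposition \ref{right} consists of free right $C$-modules.
It gives an exact sequence of complexes of right $A$-modules
\begin{equation}
\label{seqS}
0\to F\otimes_C CtA\to F\otimes_C A\to F\otimes_C (A/CtA)\to 0.
\end{equation}
As a left $C$-module, $A/CtA$ is isomorphic to $C\oplus(L\otimes S)$. By Proposition
\ref{three}, the last complex has homology only in homological degree zero. This
homology is the right module
\[
Q = A/(aA + zA + CtA),
\]
and it is isomorphic to $M\oplus S$ as a graded vector space. We have $sa = sz = 0$,
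and $sCt = 0$ by Theorem \ref{hilb}. Hence left multiplication by $s$ induces
a surjection $Q[-1]\to S$. It is bijective, because (\ref{hilbmod}) and
(\ref{hilbST}) give
\[
H_Q = (1-u)^2H_C + u(1-u)H_C = (1-u)H_C = H_S/u.
\]

We apply now Lemma \ref{cone} to (\ref{seqS}). The middle complex consists of free
$A$-modules, and $\Tor^A(F\otimes_C A,\KK) = \Tor^C(M,\KK)$ has series $(1+vu)^2$.
By (\ref{ideal}), the first complex is $(F\otimes_C N)\otimes T$ and hence
\[
\Tor^A(F\otimes_C CtA,\KK) = \Tor^C(M,N)\otimes\Tor^A(T,\KK).
\]
The sequence (\ref{seqS}) respects the grading by the number of occurrences of $t$.
For this grading, $\Tor^A(T,\KK)$ lies in positive degree while $\Tor^C(M,\KK)$ lies
in degree zero. The map between the two spaces above is therefore zero, and
\[
P^A_{Q,\KK} = (1+vu)^2 + v\,P^C_{M,N}\,P^A_{T,\KK}.
\]
The claim follows from $S\simeq Q[-1]$ and Proposition \ref{resT}.
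\end{proof}

\begin{theorem}
\label{betti}
The graded Betti numbers of $A$ are given by
\begin{equation}
\label{formula}
P^A_{\KK,\KK} = (1+vu)^n + (v^3 + v^4)\,u^4\,(1+vu)^{n-3}\,\zeta(u).
\end{equation}
\end{theorem}

\begin{proof}
Let $G$ be the minimal free resolution of the right $C$-module $\KK$, which has
finite length. We have an exact sequence of complexes of right $A$-modules
\[
0\to G\otimes_C I\to G\otimes_C A\to G\to 0,
\]
where $A$ acts on $G$ through $A/I = C$. The last complex is quasi-isomorphic
to $\KK$. The middle one consists of free modules, and
$\Tor^A(G\otimes_C A,\KK) = \Tor^C(\KK,\KK)$ has series $(1+vu)^{d+1}$.
For the first one, (\ref{ideal}) gives
\[
\Tor^A(G\otimes_C I,\KK) = \big(\Tor^C(\KK,L)\otimes\Tor^A(S,\KK)\big)\oplus
\big(\Tor^C(\KK,N)\otimes\Tor^A(T,\KK)\big).
\]
This space has positive degree with respect to the total number of occurrences of
$s$ and $t$, and hence it maps to zero in $\Tor^C(\KK,\KK)$. By Lemma \ref{cone} and
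Propositions \ref{left}, \ref{resT} and \ref{resS}, we obtain
\begin{align*}
P^A_{\KK,\KK} &= (1+vu)^{d+1} + v(1+vu)^{d-1}P^A_{S,\KK} + v(1+vu)^d P^A_{T,\KK} \\
&= (1+vu)^{d+1}(1+2vu) + v^2u^2(1+vu)^d\,P^C_{M,N}.
\end{align*}
It remains to substitute the formula of Proposition \ref{fourth}. Its part $1+vu$
completes the first summand to $(1+vu)^{d+3}$, and the other part gives the second
summand of (\ref{formula}).
\end{proof}

\begin{corollary}
\label{summary}
The algebra $A$ has the following properties.
\begin{itemize}
\item[(i)] $A$ is Koszul if and only if $Z$ is empty. Its global dimension is $n$
in this case, and $n+1$ otherwise.
\item[(ii)] If $\beta_0\neq 0$ then $H_{A^!} = (1+u)^n$.
\item[(iii)] If $m = \min Z\geq 1$ then $A$ is Koszul up to degree $m+3$ and
\[
b_{3,m+4}(A) = b_{4,m+4}(A) = 1.
\]
\end{itemize}
\end{corollary}

\begin{proof}
The second summand of (\ref{formula}) consists of the monomials
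$v^{3+k}u^{4+j+k}$ and $v^{4+k}u^{4+j+k}$ with $j\in Z$ and $0\leq k\leq n-3$, each
taken with coefficient $\binom{n-3}{k}$. Those of the first kind are never on the
diagonal, and those of the second kind are on it only for $j = 0$. This proves
(i) and (iii), and also (ii) owing to (\ref{diag}).
\end{proof}

\begin{remark}
\label{frob}
{\em Assume $\beta_0\neq 0$. The above computation respects patterns, and the only
diagonal class of homological degree $n$ has pattern $st$. In the dual algebra,
a product which starts with the generator dual to $t$ has a pattern starting with $t$.
This generator is hence orthogonal to $A^!_{n-1}$, and $A^!$ is not Frobenius.}
\end{remark}


\section{An illustrative example}

Let us take $\KK = \QQ$ and $d = 2$, and write $x = x_1$, $y = x_2$. We choose
\[
(q_1,q_2) = (1,2)\,,\qquad (c_1,c_2) = (1,1)\,,\qquad (p_1,p_2) = (-\lambda,1),
\]
where $\lambda\neq 0,1$. Then $\alpha_j = 2^j+1$ never vanishes and
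$\beta_j = 2^j-\lambda$. The algebra $A(\lambda)$ has the generators $x,y,z,s,t$ and
the ten relations
\begin{gather*}
yx - 2xy\,,\quad xz + \lambda zx\,,\quad yz - zy\,,\quad
ys\,,\quad s(x+y)\,,\quad sz, \\
(y-x)t\,,\quad zt\,,\quad tx\,,\quad st.
\end{gather*}
The parameter occurs in just one of them. For all these $\lambda$, the Hilbert
series of $A(\lambda)$ and of its dual are $(1-u)^{-5}$ and $(1+u)^5$. If $\lambda$
is not of the form $2^m$ with $m\geq 1$ then $A(\lambda)$ is Koszul, with the Betti
numbers of a polynomial ring. For $\lambda = 8$, instead, Theorem \ref{betti} gives
the table
\[
\begin{tabular}{c|ccccccc}
  & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\
\hline
0 & 1 & 5 & 10 & 10 & 5 & 1 & - \\
1 & - & - & - & - & - & - & - \\
2 & - & - & - & - & - & - & - \\
3 & - & - & - & - & 1 & 2 & 1 \\
4 & - & - & - & 1 & 2 & 1 & - \\
\end{tabular}
\]
where $b_{ij}$ is found in column $i$ and row $j-i$. For $\lambda = 2^m$ the two
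nonlinear strands move to the rows $m$ and $m+1$. In each internal degree their
entries cancel in the alternating sum, which is why the Hilbert series does not
notice them.

The first nonlinear syzygy is easy to recognize. The monomial $szx^{m+1}t$ vanishes
for two reasons, because $sz = 0$ and because $z$ can be moved next to $t$. The
resulting syzygy follows from the linear ones as long as $x^{m+1}t$ is a multiple of
$(y-\lambda x)x^mt = (2^m-\lambda)x^{m+1}t$, and this fails exactly for
$\lambda = 2^m$.


\section{Degree bounds and decidability}

We extend now the example to any infinite field and to any number $n = d+3\geq 5$
of generators. Fix $q\in\KK\setminus\{0\}$. There is an element
$\gamma\in\KK\setminus\{0\}$ which is different from all $q^j$ with $j\geq 0$.
In fact, these powers form a finite set if $q$ is a root of unity, and otherwise one
can take $\gamma = q^{-1}$. For $\lambda\neq 0,1$, let $A(q,\lambda)$ be the algebra
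of Definition \ref{defA} with
\[
(q_1,q_2) = (1,q)\,,\qquad (c_1,c_2) = (-\gamma,1)\,,\qquad
(p_1,p_2) = (\lambda/\gamma,1),
\]
and with $q_i = p_i = 1$, $c_i = 0$ for $i>2$. We have $\alpha_j = q^j-\gamma\neq 0$
and $\beta_j = q^j-\lambda$. By Theorem \ref{hilb} and Corollary \ref{summary}, all
these algebras have Hilbert series $(1-u)^{-n}$ and their duals have Hilbert series
$(1+u)^n$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\KK$ is infinite, there is $q\neq 0$ such that $q^j\neq 1$ for
$1\leq j\leq m$. For $\lambda = q^m$ we have $\min Z = m$. The algebra
$A(q,\lambda)$ has the required properties by Corollary \ref{summary}.
\end{proof}

If $q$ has infinite order then a single family contains these algebras for all $m$.

\begin{theorem}
\label{locus}
Let $q\in\KK\setminus\{0\}$ be not a root of unity. The relations of $A(q,\lambda)$
depend polynomially on $\lambda\in\KK\setminus\{0,1\}$, and the Hilbert series of
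both $A(q,\lambda)$ and its dual are constant. The algebra $A(q,\lambda)$ is Koszul
if and only if $\lambda\notin\{q^m\mid m\geq 1\}$. In particular, the Koszul locus
of this family is not constructible.
\end{theorem}

\begin{proof}
The criterion is Corollary \ref{summary}(i). The non-Koszul locus is infinite, and
so is the Koszul locus because it contains all negative powers of $q$. A
constructible subset of the line is finite or has finite complement.
\end{proof}

One may still hope for an algorithm which uses the coefficients of the relations
and not only the Hilbert series. Recall that the {\em Skolem problem for simple
recurrences} asks whether a sequence $\beta_j = \sum_{i=1}^d b_iq_i^j$, given by
nonzero algebraic numbers $b_i,q_i$, vanishes for some $j\geq 0$. As far as we know,
only conditional algorithms are available for it \cite{BLN}.

\begin{theorem}
\label{skolem}
The Skolem problem for simple recurrences reduces to deciding Koszulity for those
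quadratic algebras over number fields which are known to satisfy
$H_A = (1-u)^{-n}$ and $H_{A^!} = (1+u)^n$.
\end{theorem}

\begin{proof}
We may assume $d\geq 2$ and $\beta_0\neq 0$, the other cases being trivial. Let
$\KK$ be the number field generated by the $b_i,q_i$. One can find a prime number
$\ell$ such that all $q_i$ are units at the primes of $\KK$ above $\ell$. Put
$c_1 = 1$, $c_i = \ell$ for $i\geq 2$, and $p_i = b_i/c_i$. Modulo any such prime we
have $\alpha_j\equiv q_1^j\not\equiv 0$, so that our standing assumption holds.
Moreover $\sum_i c_ip_iq_i^j$ is the given sequence. By Theorem \ref{hilb} and
Corollary \ref{summary}, the algebra $A$ has the required series, and it is Koszul
if and only if the sequence has no zero.
\end{proof}

In positive characteristic, a classical sequence of Lech \cite{Le} shows that even
the rationality of the Poincar\'e series is not controlled by the two Hilbert series.

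\begin{corollary}
Let $p$ be a prime and $\KK = \FF_p(\theta)$. There is a quadratic algebra $A$ of
global dimension $7$ such that $H_A = (1-u)^{-6}$, $H_{A^!} = (1+u)^6$ and
\[
P^A_{\KK,\KK} = (1+vu)^6 + (v^3+v^4)\,u^4\,(1+vu)^3\sum_{k\geq 0} u^{p^k}.
\]
\end{corollary}

\begin{proof}
Take $d = 3$ and
\[
(q_i) = (1,\theta,1+\theta)\,,\qquad (c_i) = (1,\theta,\theta)\,,\qquad
(p_i) = (-1,-\theta^{-1},\theta^{-1}).
\]
Each $\alpha_j$ is a polynomial in $\theta$ with constant term $1$, and
$\beta_j = (1+\theta)^j-\theta^j-1$. We have $\beta_0 = -1$. For $j = p^kr$ with
$r$ prime to $p$, one has $\beta_j = 0$ if $r = 1$, and otherwise $\theta^{p^k}$
occurs in $\beta_j$ with coefficient $r\neq 0$. Hence $Z$ is the set of powers of
$p$, and we apply Theorems \ref{hilb} and \ref{betti} and Corollary \ref{summary}.
\end{proof}


\section{Conclusions and future directions}

We have seen that a quadratic algebra and its dual may have, in all degrees, the
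dimensions of a polynomial ring and of an exterior algebra, and that the resolution
of the base field may be linear for as long as one wishes, without the algebra being
Koszul. Consequently, no truncation degree depending only on these dimensions turns
a partial computation of the resolution into a proof of Koszulity. Any algorithm
that works for all such algebras would also solve the Skolem problem for simple
recurrences.

Our method does not reach two cases. The first one is that of four generators, since
we need two variables to move the point, one normal element and the two generators
$s,t$. The second and more important one is that of a Frobenius dual, which is the
setting of \cite{Cl} and is excluded here by Remark \ref{frob}. Theorem \ref{locus}
shows that a degree bound in this setting, for five or more generators, has to use
the Frobenius pairing and cannot follow from the Hilbert series alone. It would also
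be interesting to know whether the same phenomenon occurs for domains or for
Noetherian algebras.


\end{document}
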